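\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm,times,hyperref}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ls}{\lesssim}
\newcommand{\cN}{\mathcal N}
\newcommand{\w}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{The lifespan of three dimensional compressible Euler flows
in terms of the maximum of the vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

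\begin{document}
\maketitle

\begin{abstract}
For the 3D isentropic compressible Euler equations near a rest state, Hou and Yin proved
existence up to the shorter of the irrotational time scale and the reciprocal of a weighted
$H^7$ norm of the initial vorticity. We obtain a longer lifespan for a larger class of data,
and we allow variable entropy. Let a small irrotational solution with the usual decay on
$[0,\bar T)$ be perturbed by arbitrary data of size $\mu$ in the unweighted space $H^s$,
$\frac52<s\le4$, and let $\eta$ be the maximum of the initial vorticity and entropy gradient.
Then the lifespan is at least $\min\{\bar T,\mu^{-\beta},\kappa/(\eta\log(e+\mu/\eta))\}$ for
any $\beta<\frac23(s-1)$. For $s=4$ the range of $\beta$ is optimal up to the endpoint. For a
perturbation with fixed profile, the constant in the resulting bound $\kappa/\mu$ can be raised
to any number below the lifespan of the corresponding incompressible flow. This is the exact
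threshold up to which the vorticity stays of order $\mu$. The proof uses an energy estimate
with a small loss, a dispersive estimate which absorbs the loss, and H\"older estimates along
particle paths.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The problem and the main results}

We study how long a classical solution of the 3D compressible Euler equations
\begin{equation}\label{Euler}
\left\{
\begin{aligned}
&\p_t\rho+\dive(\rho u)=0,\\
&\p_tu+u\cdot\nabla u+\rho^{-1}\nabla p=0,\\
&\p_tS+u\cdot\nabla S=0,\\
&(\rho,u,S)(0,x)=(1+\rho^0(x),u^0(x),S^0(x)),
\end{aligned}
\right.
\end{equation}
can last when it starts near a state of rest. Here $x\in\R^3$, $\rho$ is the density, $u$ the
velocity and $S$ the entropy. The pressure $p=p(\rho,S)$ is smooth, and units are chosen so that
$\p_\rho p(1,0)=1$. The two basic examples are
\[
p(\rho,0)=\frac{\rho^\gamma}{\gamma},\quad1<\gamma<3\quad\text{(polytropic gases)},\qquad
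p(\rho,0)=P_0-\frac1\rho\quad\text{(Chaplygin gases)}.
\]
We denote the lifespan by $T^*$. We write $P_1=\nabla\Delta^{-1}\dive$ and $P_2=I-P_1$ for the
Helmholtz projections, and $\w{x}=(1+|x|^2)^{1/2}$.

If $S^0=0$ and $\curl u^0=0$, then \eqref{Euler} reduces to a quasilinear wave equation for the
velocity potential. For localized data of size $\ve$, a Chaplygin flow is global because the
null condition holds \cite{Chr,Kla}; Gao and Yin \cite{GY} recently extended this to weakly
decaying data. For a polytropic flow $\log T^*$ is of order $1/\ve$. The lower bound has an
explicit constant due to John \cite{John} and H\"ormander \cite{Hor}, and Klainerman, Wang, Yang
and Yu \cite{KWYY} showed that this constant is exact.

Vorticity does not disperse, and much less is known in its presence. We refer to
\cite{Sid,HY2} for two dimensions and to \cite{MoS} for an early result in three. To our
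knowledge, the best 3D result without symmetry is that of Hou and Yin \cite{HY}. Let $S^0=0$,
$N\ge8$ and
\begin{equation}\label{HYnorms}
\ve=\sum_{j\le N}\|(\w{x}\nabla)^j(\rho^0,u^0)\|_{L^2},\qquad
\delta=\sum_{j\le N-1}\|\w{x}(\w{x}\nabla)^j\curl u^0\|_{L^2}.
\end{equation}
They proved that for smooth data with $\ve$ and $\delta$ small, and some small $\kappa_0>0$,
\begin{equation}\label{HYbound}
T^*\ge\min\Big\{e^{\kappa_0/\ve}-1,\frac{\kappa_0}\delta\Big\}\quad\text{(polytropic)},\qquad
T^*\ge\frac{\kappa_0}\delta\quad\text{(Chaplygin)}.
\end{equation}
The norm $\delta$ involves at least seven derivatives of the vorticity and eight powers of
$|x|$. In an incompressible fluid, the time scale is set, up to a logarithm, by the maximum of
the vorticity \cite{BKM}. This suggests two questions.

\smallskip
\emph{Can $\delta$ in \eqref{HYbound} be replaced by a norm of the vorticity without derivatives
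or weights? And how large can the constants $\kappa_0$ be taken?}
\smallskip

To state the answers, put $\sigma=p(\rho,S)-p(1,0)$ and use $U=(\sigma,u,S)$ as the unknown. Fix
$\nu\in(0,\frac12]$ and let
\[
h(t,x)=(1+t)^{-1}\w{|x|-t}^{-\nu}.
\]

\begin{definition}
Let $0<\bar T\le\infty$. A \emph{sound wave of size $\ve$} on $[0,\bar T)$ is a solution
$\bar U=(\bar\sigma,\bar u,0)\in C([0,\bar T);H^7)$ of the Euler equations such that
$\curl\bar u=0$ and
\begin{equation}\label{wave}
\sum_{j\le5}|\nabla^j\bar U(t,x)|\le\ve h(t,x)\qquad\text{on }[0,\bar T)\times\R^3.
\end{equation}
\end{definition}

The irrotational theory provides the following sound waves. In each case $S^0=0$,
$\curl u^0=0$ and $\ve$ is small.

\begin{itemize}
\item[(S1)] Data of size $\ve$ in the sense of \eqref{HYnorms} generate a sound wave of size
$C\ve$ with $\nu=\frac12$. Here $\bar T=e^{\kappa_0/\ve}-1$ for polytropic gases and
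$\bar T=\infty$ for Chaplygin gases. This is the case $\delta=0$ of
\cite[Theorem~1.1, Lemma~4.1 and Section~5]{HY}.

\item[(S2)] For Chaplygin gases and $\nu<\frac18$, data with
\[
\|(\rho^0,u^0)\|_{H^{15}}+\sum_{j\le13}\|\w{x}^{1+4\nu}\nabla^j(\rho^0,u^0)\|_{L^2}\le\ve
\]
generate a sound wave of size $C\ve$ with $\bar T=\infty$ \cite[Theorem~1.1]{GY}.

\item[(S3)] For polytropic gases, let the potential have data
$(\phi,\p_t\phi)(0)=\ve(\phi_0,\phi_1)$, where $(\phi_0,\phi_1)\in C_0^\infty$ is fixed and
nonzero. With $\mathcal R$ the Radon transform, set
\[
F_0=\frac{\mathcal R\phi_1-\p_q\mathcal R\phi_0}{4\pi},\qquad
\tau_*=\Big(\frac{\gamma+1}2\max_{\R_q\times\mathbb S^2}(-\p_q^2F_0)\Big)^{-1}.
\]
For each $\tau'<\tau_*$ and all small $\ve$, the solution exists for $t\le e^{\tau'/\ve}$ and
satisfies $\|\Gamma^I\p\phi(t)\|_{L^2}\le C_{I,\tau'}\ve$ there, for all products $\Gamma^I$ of
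Klainerman's vector fields (see \cite{John} and \cite[Theorem~6.5.9 and its proof]{Hor}). By the
Klainerman--Sobolev inequality it is a sound wave of size $C_{\tau'}\ve$, with $\nu=\frac12$ and
$\bar T=e^{\tau'/\ve}$.
\end{itemize}

Given a sound wave $\bar U$, we consider arbitrary data $U(0)\in H^s$ and set
\begin{equation}\label{mueta}
\mu=\|U(0)-\bar U(0)\|_{H^s},\qquad\eta=\|(\curl u^0,\nabla S^0)\|_{L^\infty}.
\end{equation}
For $s>\frac52$ we have $\eta\le C\mu$. Our first main result is

\begin{theorem}\label{thm1}
Let $\frac52<s\le4$ and $1\le\beta<\frac23(s-1)$. There are $\ve_0,\mu_0,\kappa>0$, depending only
on $s,\beta,\nu$ and the equation of state, with the following property. If $\bar U$ is a sound
wave of size $\ve\le\ve_0$ on $[0,\bar T)$ and $0<\mu\le\mu_0$, then the solution
$U\in C([0,T^*);H^s)$ of \eqref{Euler} satisfies
\begin{equation}\label{main}
T^*\ge\min\Big\{\bar T,\ \mu^{-\beta},\ \frac{\kappa}{\eta\log(e+\mu/\eta)}\Big\}.
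\end{equation}
The last entry is omitted when $\eta=0$.
\end{theorem}

Under the hypotheses of \cite{HY}, this takes the following form.

\begin{corollary}\label{cor1}
Let the data be smooth, let $S^0=0$, and let $\ve,\delta$ be as in \eqref{HYnorms}. Put
\[
\eta=\|\curl u^0\|_{L^\infty},\qquad
\delta_*=\|P_2u^0\|_{H^1}+\eta\log\Big(e+\frac\delta\eta\Big).
\]
Then $\delta_*\le C\delta$. There are $\ve_0,\kappa>0$ such that for $\ve\le\ve_0$,
\[
T^*\ge\min\Big\{e^{\kappa/\ve}-1,\frac\kappa{\delta_*}\Big\}\quad\text{(polytropic)},\qquad
T^*\ge\frac\kappa{\delta_*}\quad\text{(Chaplygin)},
\]
and the solution belongs to $C([0,T^*);H^N)$.
\end{corollary}

For the second question we compare $U$ with a solution $W=(v,\vartheta)$ of the incompressible
Euler equations with a passive scalar,
\begin{equation}\label{inc}
\p_tv+P_2(v\cdot\nabla v)=0,\qquad\dive v=0,\qquad\p_t\vartheta+v\cdot\nabla\vartheta=0.
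\end{equation}
A sound wave of fixed size deforms the vorticity once, while passing through it. This effect is
described by the linear problem
\begin{equation}\label{drift}
\left\{
\begin{aligned}
&(\p_t+\bar u\cdot\nabla)\tilde u+\textstyle\sum_j\tilde u_j\nabla\bar u_j
=-b_S(\bar\sigma,0)\tilde S\,\nabla\bar\sigma,\qquad(\p_t+\bar u\cdot\nabla)\tilde S=0,\\
&(\tilde u,\tilde S)(0)=(u^0-\bar u(0),S^0),
\end{aligned}
\right.
\end{equation}
where $b(\sigma,S)=1/\rho$ and $b_S=\p_Sb$. If $\bar T=\infty$, then $(\tilde u,\tilde S)(t)$ has
a limit $(u^+,S^+)\in H^s$ as $t\to\infty$ (Lemma~\ref{lem:drift}).

\begin{theorem}\label{thm2}
Let $\frac52<s\le4$. There are $\ve_0,\mu_0,c>0$, depending only on $s,\nu$ and the equation of
state, with the following property. Let $\bar U$ be a sound wave of size $\ve\le\ve_0$ on
$[0,\bar T)$, let $0<\mu\le\mu_0$, and make one of the two choices
\begin{itemize}
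\item[\rm(a)] $W(0)=(P_2u^0,S^0)$, $\ \ell=\ve+\mu$, $\ t_0=0$;
\item[\rm(b)] $W(0)=(P_2u^+,S^+)$, $\ \ell=\mu$, $\ t_0=\mu^{-1/2}$, provided $\bar T=\infty$.
\end{itemize}
Suppose that $T<\bar T$ and that \eqref{inc} has a solution $W\in C([0,T];H^s)$ with
\begin{equation}\label{Wcond}
\int_0^T\big(\mu+\|W(t)\|_{H^s}\big)\,dt\le c\log\frac1\ell.
\end{equation}
Then $T^*>T$, and
\begin{equation}\label{approx}
\big\|(\curl u-\curl v,\nabla S-\nabla\vartheta)(t)\big\|_{L^2\cap L^\infty}\le\mu\ell^c
\qquad\text{for }t_0\le t\le T.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor2}
Let $\frac52<s\le4$. Fix $V^1=(\sigma^1,u^1,S^1)$ with $\|V^1\|_{H^s}=1$, and let
$U(0)=\bar U(0)+\mu V^1$. Let $v^1$ be the incompressible flow with initial velocity $P_2u^1$,
and let $T_E\in(0,\infty]$ be its lifespan.
\begin{itemize}
\item[\rm(i)] Let $\tau<T_E$. If $\ve+\mu$ is small enough, then $T^*\ge\min\{\bar T,\tau/\mu\}$,
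and $\|\curl u\|_{L^\infty}\le C_\tau\mu$ up to this time. In particular, for the sound waves
{\rm(S3)} and any $\tau'<\tau_*$,
\[
T^*\ge\min\big\{e^{\tau'/\ve},\ \tau/\mu\big\}\qquad\text{when $\ve+\mu$ is small enough.}
\]
\item[\rm(ii)] If $T_E<\infty$ and $\bar T\ge T_E/\mu$, then
\[
\mu^{-1}\sup\big\{\|\curl u(t)\|_{L^\infty}:t<\min\{T^*,T_E/\mu\}\big\}\to\infty
\qquad\text{as }\ve+\mu\to0.
\]
\item[\rm(iii)] If $S^1=0$ and $v^1$ is global and bounded in $H^s$, there is $c'>0$ such that
$T^*\ge\min\{\bar T,\frac{c'}\mu\log\frac1{\ve+\mu}\}$ when $\ve+\mu$ is small.
\item[\rm(iv)] For a fixed sound wave of size $\ve\le\ve_0$ with $\bar T=\infty$, statements
{\rm(i)} and {\rm(ii)} hold as $\mu\to0$ alone, if $P_2u^1$ is replaced by the field
$\mu^{-1}P_2u^+$, which does not depend on $\mu$.
\end{itemize}
\end{corollary}

The middle entry of \eqref{main} is needed in general.

\begin{proposition}\label{prop}
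For polytropic gases and $\bar U=0$, there are isentropic irrotational data
$U(0)\in C_0^\infty$, with $\mu=\|U(0)\|_{H^4}>0$ arbitrarily small, such that
$T^*\le C\mu^{-2}$. Hence Theorem~\ref{thm1} fails for $\beta>2$.
\end{proposition}

\subsection{Remarks and outline of the proof}

\begin{remark}
Corollary~\ref{cor1} contains \eqref{HYbound}, and the gain is unbounded. Let
$0\ne\chi\in C_0^\infty$, and add $\ve n^{-N-1}\curl(\chi(x)\cos(nx_1)e_3)$ to irrotational data
of size $\ve$. For large $n$ we have $\delta\sim\ve$, so \eqref{HYbound} gives only the classical
time $1/\ve$. On the other hand $\delta_*\sim\ve n^{1-N}\log n$, which tends to $0$ as
$n\to\infty$. In general, if $\curl u^0$ is supported in a ball of radius $R$, then
$\|P_2u^0\|_{H^1}\le C_R\eta$. For Chaplygin gases we then obtain
$T^*\ge\kappa_R/(\eta\log\frac1\eta)$, a bound in terms of the maximum of the vorticity alone.
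\end{remark}

\begin{remark}
Since $\eta\log(e+\mu/\eta)\le C\mu$, Theorem~\ref{thm1} always gives
$T^*\ge\min\{\bar T,\kappa/\mu\}$. No weight is imposed on the perturbation, and $s>\frac52$ is
the regularity of the classical local theory. Through (S2), the theorem also extends \cite{GY},
as a long time result, to flows with vorticity and entropy. A lifespan inversely proportional
to a norm of the vorticity was obtained for the Euler--Maxwell system by Ionescu and Lie
\cite{IL}.
\end{remark}

\begin{remark}
The constant $\tau_*$ in Corollary~\ref{cor2} is optimal already for the unperturbed flow, by
\cite{KWYY}. The constant $T_E$ is optimal for the bound $\curl u=O(\mu)$, by part (ii). Both
alternatives for $T_E$ occur. If $u^1\in C_0^\infty$ is divergence free and axisymmetric without
swirl, then $T_E=\infty$ \cite[Section~4.3]{MB}. For Chaplygin gases this gives
$\mu T^*\to\infty$ as $\ve+\mu\to0$, with no symmetry assumed on the sound wave. Part (iii)
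applies to Gavrilov's steady flows \cite{Gav}. Data in $C_0^\infty$ with $T_E<\infty$ are
constructed in the recent preprint \cite{OAI} (see also \cite{Zhe}); our proofs do not use that
result.

We do not prove that the compressible flow itself breaks down near the time $T_E/\mu$. Thus we do
not decide Majda's conjecture \cite[p.~89]{Maj} on global existence for Chaplygin gases. Nor do
we claim that the entry $\mu^{-\beta}$ is optimal for those gases, or for $s<4$.
\end{remark}

\begin{remark}
Several ideas below come from earlier work. The splitting of a solution into an irrotational
flow, an incompressible flow and a remainder is used in \cite{Sid,MoS}. Energy estimates around
a flow whose gradient decays like $(1+t)^{-1}$ appear, for radial rarefactions, in \cite{ElK}.
The use of acoustic dispersion in the incompressible limit goes back to Ukai \cite{Uka}; see
\cite{MeS} for variable entropy and \cite{DH,Hmi} for Strichartz estimates combined with
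vorticity bounds. Those results do not cover our setting: if $\mu$ is taken as the Mach number,
the rescaled data have size $\ve/\mu$. The transversality of particle paths to sound cones is
exploited in \cite{HY} through the ghost weight of \cite{Ali}, and in Lagrangian form in
\cite{BSV}. Proposition~\ref{prop} combines Knapp's example with a domain of dependence
argument in the spirit of \cite{Lin}.
\end{remark}

We now describe the proof. In \cite{HY} the rotation and scaling vector fields act on the whole
solution, and this is the source of the weights and derivatives in $\delta$. We apply no such
vector field to the difference $V=U-\bar U$, and we use no null condition beyond what is
contained in \eqref{wave}. The plain energy estimate gives
$\|V\|_{H^s}\ls\mu(1+t)^{C\ve}$, which by itself does not reach the time $1/\mu$. It suffices,
however, to bound $\int\|\nabla V\|_{L^\infty}dt$, and the loss can be kept out of this integral.

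For the acoustic part of $V$ we use the constant coefficient dispersive estimate. The interaction
with $\bar U$ is placed in $L^1_tL^2_x$, at the cost of a logarithm, and the quadratic terms are
placed in $L^\infty_tL^1_x$. The resulting loss of derivatives is handled by cutting at the
frequency $\mu^{-2/3}$. Up to the time $\mu^{-\beta}$ this gains a power of $\mu$, which absorbs
$(1+t)^{C\ve}$. The rest of $V$ is determined by $(\curl u,\nabla S)$. This quantity is transported
along particle paths, on which $h$ is integrable, so its H\"older norm can be estimated with no
loss.

Section~\ref{sec2} sets up the bootstrap and collects the linear tools. The energy and the
acoustic part are estimated in Section~\ref{sec3}, and the vorticity and entropy in
Section~\ref{sec4}. The results stated above are proved in Section~\ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{The perturbation equations and bootstrap assumptions}

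Let $s,\beta$ be as in Theorem~\ref{thm1} and set
\begin{equation}\label{alpha}
\alpha=\frac18\Big(\frac23(s-1)-\beta\Big),\qquad\text{so that}\quad
0<\alpha\le\frac18,\quad\alpha<s-\frac52.
\end{equation}
In particular $H^s\subset C^{1+\alpha}$. We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$,
$J=(1-\Delta)^{s/2}$, and $\Delta_\la$ ($\la\in2^{\mathbb Z}$) for the homogeneous
Littlewood--Paley projections. Repeated indices are summed.

With $a(\sigma,S)=\rho\,\p_\rho p$ and $b(\sigma,S)=1/\rho$, the system \eqref{Euler} reads
\[
(\p_t+u\cdot\nabla)\sigma+a\dive u=0,\qquad(\p_t+u\cdot\nabla)u+b\nabla\sigma=0,\qquad
(\p_t+u\cdot\nabla)S=0.
\]
We abbreviate it as $\p_tU+A_j(U)\p_jU=0$. It is symmetrized by
$\Sigma(U)=\operatorname{diag}(a^{-1},b^{-1}I_3,1)$. Since $a(0,0)=b(0,0)=1$, we can fix
$r_0\in(0,\frac12]$ such that $a,b$ are smooth with values in $[\frac12,2]$ for $|U|\le2r_0$.

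We use the following local theory (\cite[Chapter~2]{Maj}, \cite[Chapter~5]{Tay}). Data in $H^s$
with $|U(0)|\le r_0$ have a unique maximal solution
$U\in C([0,T^*);H^s)\cap C^1([0,T^*);H^{s-1})$. If $|U|\le r_0$ and $\|U\|_{H^s}$ is bounded on
$[0,T^*)$, then $T^*=\infty$. Higher Sobolev regularity of the data persists on $[0,T^*)$.

Put $V=U-\bar U$, $B_j=A_j(\bar U)-A_j(0)$ and $G_j=A_j(U)-A_j(\bar U)$. Then
\begin{equation}\label{Veq}
\p_tV+A_j(U)\p_jV=-G_j\p_j\bar U.
\end{equation}
Let $L=A_j(0)\p_j$, that is, $L(\sigma,u,S)=(\dive u,\nabla\sigma,0)$. Then \eqref{Veq} is
equivalent to
\begin{equation}\label{Veq2}
\p_tV+LV=F_1+F_2,\qquad F_1=-B_j\p_jV-G_j\p_j\bar U,\qquad F_2=-G_j\p_jV.
\end{equation}

Let $K\ge1$, and let $T_1$ satisfy $0<T_1<\min\{T^*,\bar T\}$ and $T_1\le\mu^{-\beta}$. The
bootstrap assumptions are
\begin{equation}\label{boot}
\|V(t)\|_{H^s}\le\mu^{1/2},\qquad k(t):=\int_0^t\|\nabla V(t')\|_\infty\,dt'\le K
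\qquad(0\le t\le T_1).
\end{equation}
The constants $C$, and those implied by $\ls$, depend only on $s,\beta,\nu$ and the equation of
state. They never depend on $K,T_1,\ve,\mu$. Since $K\ge1$, constants and powers of $K$ may be
absorbed into a factor $e^{CK}$.

We take $\ve_0,\mu_0\le e^{-1}$ so small that \eqref{boot} implies $|\bar U|+|V|\le r_0$. The
local theory then yields the following continuity principle.
\begin{itemize}
\item[(C)] Let $T<\bar T$ and $T\le\mu^{-\beta}$. Suppose that for every $T_1\le T$ as above,
\eqref{boot} implies the same inequalities in strict form. Then $T^*>T$, and \eqref{boot} holds
on $[0,T]$.
\end{itemize}

\subsection{Products and commutators}

\begin{lemma}\label{lem:prod}
For $0\le r\le4$,
\begin{align}
\|\psi f\|_{H^r}&\ls\|\psi\|_{W^{4,\infty}}\|f\|_{H^r},\label{p1}\\
\|[J,\psi]f\|_2&\ls\|\psi\|_{W^{5,\infty}}\|f\|_{H^{s-1}},\label{p2}\\
\|[J,g]f\|_2&\ls\|\nabla g\|_\infty\|f\|_{H^{s-1}}+\|g\|_{H^s}\|f\|_\infty,\label{p3}\\
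\|\Delta_\la(fg)\|_1&\ls\w{\la}^{1-s}\|f\|_{H^{s-1}}\|g\|_{H^{s-1}}.\label{p4}
\end{align}
Under \eqref{boot}, for any fixed smooth function $F$ on $\{|U|\le2r_0\}$,
\begin{equation}\label{p5}
\|F(U)-F(\bar U)\|_{H^s}\le C_F\|V\|_{H^s}.
\end{equation}
\end{lemma}

\begin{proof}
Estimate \eqref{p1} follows by interpolation between $r=0$ and $r=4$, and \eqref{p3} is the
Kato--Ponce inequality \cite{KP}.

For \eqref{p2}, let $T_\psi$ be Bony's paraproduct. The commutator $[J,T_\psi]$ maps $H^{s-1}$ to
$L^2$ with norm $\ls\|\psi\|_{W^{1,\infty}}$ \cite[Chapter~3]{Tay}. The function $(\psi-T_\psi)f$
is a sum over $\la\ge1$ of products of a dyadic block of $\psi$, of size
$\ls\la^{-5}\|\psi\|_{W^{5,\infty}}$, with the part of $f$ of frequency $\ls\la$. Hence
$\psi-T_\psi$ maps $L^2$ to $H^4$ and $H^{-4}$ to $L^2$ with norm $\ls\|\psi\|_{W^{5,\infty}}$.
This bounds both terms of $[J,\psi-T_\psi]f$.

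For $\la\le1$, \eqref{p4} is the Cauchy--Schwarz inequality. For $\la>1$, split $f$ and $g$ at
the frequency $\la/16$. The product of the two low parts is annihilated by $\Delta_\la$, and each
high part gains $\la^{1-s}$ in $L^2$.

Finally, $F(U)-F(\bar U)=\big(\int_0^1F'(\bar U+rV)dr\big)V$. Let $B$ run over the balls of radius
$2$ centered at the points of $\mathbb Z^3$. We have $\|\bar U\|_{H^s(B)}+\|V\|_{H^s(B)}\ls1$, and
$H^s(B)$ is an algebra which is stable under smooth compositions. Thus \eqref{p5} holds on each
$B$, uniformly. Since $\|f\|_{H^s}^2\sim\sum_B\|f\|_{H^s(B)}^2$, it holds on $\R^3$.
\end{proof}

\subsection{The Helmholtz decomposition and dispersion}

Define $\Pi(\sigma,u,S)=(\sigma,P_1u,0)$. This projection commutes with $L$. Since $P_2\bar u=0$,
\begin{equation}\label{split}
V=\Pi V+(0,w,S),\qquad w:=P_2u,\qquad\curl w=\curl u.
\end{equation}
We call $\Pi V$ the acoustic part of $V$.

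\begin{lemma}\label{lem:ell}
Let $f\in H^s$ be divergence free, and suppose that $\|\curl f\|_\infty\le m$ and
$\|\curl f\|_2+\|\curl f\|_{C^\alpha}\le n$. Then
\begin{equation}\label{ell}
\|f\|_{C^{1+\alpha}}\ls n,\qquad\|\nabla f\|_\infty\ls m\log\Big(e+\frac nm\Big),\qquad
\|\nabla f\|_\infty\ls\|\curl f\|_2^{\alpha/2}n^{1-\alpha/2}.
\end{equation}
Likewise, $\|g\|_\infty\ls\|g\|_2^{\alpha/2}n^{1-\alpha/2}$ whenever
$\|g\|_2+\|g\|_{C^\alpha}\le n$.
\end{lemma}

\begin{proof}
By the Biot--Savart law and Bernstein's inequality,
\[
\la\|\Delta_\la f\|_\infty\ls\min\{\la^{3/2}\|\curl f\|_2,\ m,\ \la^{-\alpha}n\}.
\]
The first estimate follows from the dyadic characterization of $C^{1+\alpha}$. The other two
follow by summing over $\la$. In the last one the sum gives the exponent $2\alpha/(3+2\alpha)$,
which may be lowered to $\alpha/2$ because $\|\curl f\|_2\le n$. The proof for $g$ is the same.
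\end{proof}

\begin{lemma}\label{lem:disp}
If $\p_tV+LV=F_1+F_2$, then, with time norms taken over $[0,T_1]$,
\[
\|\Delta_\la\Pi V\|_{L^1L^\infty}\ls\log(2+\la T_1)\Big\{\la T_1^{1/2}
\big(\|\Delta_\la V(0)\|_2+\|\Delta_\la F_1\|_{L^1L^2}\big)
+\la^2T_1\|\Delta_\la F_2\|_{L^\infty L^1}\Big\}.
\]
\end{lemma}

\begin{proof}
Let $\tilde\Delta_\la$ be a slightly wider projection with $\tilde\Delta_\la\Delta_\la=\Delta_\la$,
and put $E_\la(t)=e^{-tL}\Pi\tilde\Delta_\la$. We have
$e^{-tL}\Pi=\sum_\pm e^{\pm it|\nabla|}\Pi_\pm$, where the symbols of $\Pi_\pm$ are homogeneous of
degree $0$ and smooth away from the origin. The dispersive estimate for the 3D wave equation
\cite[Chapter~8]{BCD} gives
\begin{equation}\label{kernel}
\|E_\la(t)\|_{L^1\to L^\infty}\ls\frac{\la^3}{1+\la|t|},\qquad
\int_{-T_1}^{T_1}\|E_\la(t)\|_{L^1\to L^\infty}\,dt\ls\la^2\log(2+\la T_1).
\end{equation}
Since $E_\la(t)E_\la(t')^*=E_\la(t-t')\tilde\Delta_\la$, the $TT^*$ argument and Young's
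inequality yield
\begin{equation}\label{str}
\|E_\la(t)f\|_{L^1L^\infty}\le T_1^{1/2}\|E_\la(t)f\|_{L^2L^\infty}
\ls\la T_1^{1/2}\log^{1/2}(2+\la T_1)\|f\|_2.
\end{equation}
In Duhamel's formula, apply \eqref{str} to the data and to $F_1$, and \eqref{kernel} to $F_2$.
\end{proof}

\subsection{The weight $h$ along subsonic curves}

\begin{lemma}\label{lem:h}
Let $0\le t_0\le t_1$. If $y:[t_0,t_1]\to\R^3$ is Lipschitz with $|\dot y|\le\frac12$, then
\begin{equation}\label{h1}
\int_{t_0}^{t_1}h(t,y(t))\,dt\ls(1+t_0)^{-\nu/2}.
\end{equation}
For every $g\in L^2(\R^3)$,
\begin{equation}\label{h2}
\int_{t_0}^\infty\|h(t,\cdot)g\|_2\,dt\ls(1+t_0)^{-\nu/4}\|g\|_2.
\end{equation}
\end{lemma}

\begin{proof}
The function $q(t)=t-|y(t)|$ satisfies $\dot q\ge\frac12$, so $\int\w{q(t)}^{-2}dt\le2\pi$.
H\"older's inequality with exponents $\frac2{2-\nu}$ and $\frac2\nu$ gives \eqref{h1}.

Let $I_R=\{t:R\le1+t\le2R\}$ for $R\ge1$. By \eqref{h1} for constant curves,
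$\int_{I_R}h(t,x)^2dt\ls R^{-1-\nu/2}$ for every $x$. The Cauchy--Schwarz inequality and Fubini's
theorem give $\int_{I_R}\|hg\|_2\,dt\ls R^{-\nu/4}\|g\|_2$. Summing over $R=2^j(1+t_0)$, $j\ge0$,
proves \eqref{h2}.
\end{proof}

\section{Estimates of the energy and of the acoustic part}\label{sec3}

\subsection{The energy estimate}

\begin{lemma}\label{lem:energy}
If $\ve_0$ is small enough, independently of $K$, then \eqref{boot} implies
\begin{equation}\label{energy}
\|V(t)\|_{H^s}\le e^{CK}\mu^{1-\alpha/2}\qquad(0\le t\le T_1).
\end{equation}
\end{lemma}

\begin{proof}
Applying $J$ to \eqref{Veq} gives
\[
\p_tJV+A_j(U)\p_jJV=-[J,B_j]\p_jV-[J,G_j]\p_jV-J(G_j\p_j\bar U).
\]
Let $d(t)=\ve(1+t)^{-1}+\|\nabla V(t)\|_\infty$. By \eqref{wave} and \eqref{p5},
\begin{equation}\label{coef}
\|B_j\|_{W^{5,\infty}}+\|\nabla\bar U\|_{W^{4,\infty}}\ls\frac\ve{1+t},\qquad
\|G_j\|_{H^s}\ls\|V\|_{H^s},\qquad\|\nabla G_j\|_\infty\ls d.
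\end{equation}
By \eqref{p1}--\eqref{p3}, the right side of the equation is therefore $O(d\|V\|_{H^s})$ in $L^2$.
Moreover
\[
|\p_t\Sigma(U)|+|\p_j(\Sigma(U)A_j(U))|\ls|\nabla U|\ls d.
\]
The $L^2$ energy inequality for symmetric systems with Lipschitz coefficients, applied to
$\int\Sigma(U)JV\cdot JV\,dx$, now gives
\[
\|V(t)\|_{H^s}\le C\mu\exp\Big(C_0\int_0^td(t')\,dt'\Big)\le C\mu\,e^{C_0K}(1+t)^{C_0\ve}.
\]
Since $1+T_1\le2\mu^{-2}$, \eqref{energy} follows when $4C_0\ve_0\le\alpha$.
\end{proof}

\subsection{The estimate of the acoustic part}

Set
\[
\Phi(t)=\|\Pi V(t)\|_{C^{1+\alpha}}+(1+t)^{-1}\|V(t)\|_{H^s}.
\]

\begin{lemma}\label{lem:ac}
Under \eqref{boot},
\begin{equation}\label{ac}
\int_0^{T_1}\Phi(t)\,dt\le e^{CK}\mu^{2\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Let $m$ be the right side of \eqref{energy}. The second term of $\Phi$ contributes
$O(m|\log\mu|)$, which is acceptable. From \eqref{p1}, \eqref{p4} and \eqref{coef}, the sources in
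\eqref{Veq2} satisfy
\[
\|F_1\|_{L^1H^{s-1}}\ls m|\log\mu|,\qquad\|\Delta_\la F_2\|_{L^\infty L^1}\ls\w{\la}^{1-s}m^2.
\]
Let $\Lambda=\mu^{-2/3}$. For $\la\le\Lambda$ we have $\log(2+\la T_1)\ls|\log\mu|$, so
Lemma~\ref{lem:disp} gives
\[
\|\Delta_\la\Pi V\|_{L^1L^\infty}\ls|\log\mu|^2\w{\la}^{1-s}\big(\la T_1^{1/2}m+\la^2T_1m^2\big).
\]
For $\la>\Lambda$, Bernstein's inequality gives
$\|\Delta_\la\Pi V\|_{L^1L^\infty}\ls T_1m\la^{3/2-s}$.

We multiply these bounds by $\w{\la}^{1+\alpha}$ and sum over $\la$. Because
$0<\alpha<s-\frac52$ and $\max\{3-s,0\}\le\frac12(4-s)$, the result is
\[
\int_0^{T_1}\|\Pi V\|_{C^{1+\alpha}}\,dt\ls|\log\mu|^2\Lambda^\alpha
\Big\{\big(T_1m^2\Lambda^{4-s}\big)^{1/2}+T_1m^2\Lambda^{4-s}+T_1m\Lambda^{5/2-s}\Big\}.
\]
By the choice of $\Lambda$ and by \eqref{alpha},
\[
T_1\mu^2\Lambda^{4-s}=T_1\mu\Lambda^{5/2-s}=T_1\mu^{\frac23(s-1)}\le\mu^{8\alpha}.
\]
The expression in braces is thus at most $e^{CK}\mu^{3\alpha}$. Finally
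$|\log\mu|^2\Lambda^\alpha\ls\mu^{-\alpha}$, and \eqref{ac} follows.
\end{proof}

\section{Estimates of the vorticity and the entropy}\label{sec4}

\subsection{Estimates along particle paths}

Let $Z=(\curl u,\nabla S)$. Taking the curl of the velocity equation and the gradient of the
entropy equation, we find
\begin{equation}\label{Zeq}
(\p_t+u\cdot\nabla)Z=M[U]Z,
\end{equation}
where the matrix $M[U]$ acts on $(\omega,q)\in\R^3\times\R^3$ by
\[
M[U](\omega,q)=\big(\omega\cdot\nabla u-\omega\dive u-b_S(\sigma,S)\,q\times\nabla\sigma,\
-q_j\nabla u_j\big).
\]
Put $\cN(t)=\|Z(t)\|_2+\|Z(t)\|_{C^\alpha}$. This is a continuous function with $\cN(0)\ls\mu$.
The entries of $M[U]-M[\bar U]$ are linear combinations of those of $\nabla(u-\bar u)$,
$b_S(U)\nabla(\sigma-\bar\sigma)$ and $(b_S(U)-b_S(\bar U))\nabla\bar\sigma$. Hence
\eqref{wave}, \eqref{p5}, \eqref{split} and \eqref{ell} give
\begin{equation}\label{Mdiff}
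\|M[U]-M[\bar U]\|_{C^\alpha}+\|u-\bar u\|_\infty+\|\nabla V\|_\infty\ls\Phi+\cN.
\end{equation}

Let $X(t,t',x)$ be the position at time $t$ of the particle which is at $x$ at time $t'$. Each map
$X(t,t',\cdot)$ is a $C^1$ diffeomorphism of $\R^3$. Let $0\le t'\le t\le T_1$. Since
$|u|\le\frac12$, \eqref{h1} shows that the integral of $|\nabla U|$ over $[t',t]$ along any particle
path is at most $C+k(t)-k(t')$. Also $|M[U]|\ls|\nabla U|$. By Gronwall's inequality,
\begin{equation}\label{flow}
|\nabla_xX(t,t',x)|+|\nabla_xX(t',t,x)|+|Q(t,t')|\le Ce^{C(k(t)-k(t'))},
\end{equation}
where $Q(t,t')$ is the fundamental matrix of $\dot z=M[U]z$ along any particle path.

Suppose that $D\in C([t_0,T_1];H^1)\cap C^1([t_0,T_1];L^2)$ solves
$(\p_t+u\cdot\nabla)D=M[U]D+f$. We integrate along particle paths and use \eqref{flow} both for
$Q$ and for the Jacobians. This gives
\begin{equation}\label{L2}
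\|D(t)\|_2\le e^{CK}\|D(t_0)\|_2+C\int_{t_0}^te^{C_1(k(t)-k(t'))}\|f(t')\|_2\,dt'.
\end{equation}

\begin{lemma}\label{lem:Z}
Under \eqref{boot},
\begin{equation}\label{Z}
\|Z(t)\|_\infty\le e^{CK}\eta,\qquad\cN(t)\le e^{CK}\mu\qquad(0\le t\le T_1).
\end{equation}
\end{lemma}

\begin{proof}
The integrated form of \eqref{Zeq} holds along almost every particle path, and then along every
one by continuity. So \eqref{flow} gives the first bound, and \eqref{L2} gives
$\|Z(t)\|_2\le e^{CK}\mu$.

To estimate the H\"older seminorm, fix $t$ and points $x_0,x_1$ with $0<l:=|x_1-x_0|\le1$.
Consider the particle paths
\[
y_r(t')=X\big(t',t,(1-r)x_0+rx_1\big),\qquad0\le r\le1,\quad0\le t'\le t.
\]
By \eqref{flow}, $|\p_ry_r(t')|\le Ce^{C(k(t)-k(t'))}l$. The difference
$z(t')=Z(t',y_1(t'))-Z(t',y_0(t'))$ satisfies $|z(0)|\le e^{CK}\mu l^\alpha$ and
\[
\dot z=M[U](y_1)z+\big(M[U](y_1)-M[U](y_0)\big)Z(y_0).
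\]
Using $|\nabla M[\bar U]|\ls h$ and \eqref{Mdiff}, we get
\[
|M[U](y_1)-M[U](y_0)|\le Ce^{C(k(t)-k(t'))}l^\alpha
\Big\{\int_0^1h(t',y_r(t'))\,dr+\Phi(t')+\cN(t')\Big\}.
\]
By \eqref{h1} and \eqref{ac}, the first two terms in braces have time integral at most $e^{CK}$.
With these terms we use $|Z(y_0)|\le e^{CK}\mu$. With the third we use
$|Z(y_0)|\ls\|\nabla V(t')\|_\infty=\dot k(t')$, which holds because $\curl\bar u=0$ and $\bar U$
has zero entropy.

Duhamel's formula and \eqref{flow} now bound $l^{-\alpha}|z(t)|$. Pairs with $l>1$ are controlled
by $\|Z\|_\infty$. Altogether,
\[
\cN(t)\le e^{CK}\mu+C\int_0^te^{C_2(k(t)-k(t'))}\dot k(t')\cN(t')\,dt'.
\]
Gronwall's inequality for $e^{-C_2k}\cN$ completes the proof.
\end{proof}

\subsection{The deformation caused by the sound wave}

\begin{lemma}\label{lem:drift}
Let $\bar T=\infty$, let $\ve_0$ be small enough, and let $Y=(\tilde u,\tilde S)$ solve
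\eqref{drift}. There is $Y^+=(u^+,S^+)\in H^s$ such that for all $t\ge0$,
\begin{equation}\label{Y}
\|Y(t)\|_{H^s}+\|Y^+\|_{H^s}\ls\mu,\qquad\|Y(t)-Y^+\|_{H^1}\ls\mu(1+t)^{-\nu/4}.
\end{equation}
Moreover $\tilde Z=(\curl\tilde u,\nabla\tilde S)$ satisfies
$(\p_t+\bar u\cdot\nabla)\tilde Z=M[\bar U]\tilde Z$ and $\tilde Z(0)=Z(0)$.
\end{lemma}

\begin{proof}
For smooth data, the vector $\mathbf Y=(\nabla^jY)_{j\le4}$ satisfies
$|(\p_t+\bar u\cdot\nabla)\mathbf Y|\ls\ve h|\mathbf Y|$ by \eqref{wave}, and the same is true of $Y$
itself. Let $\Psi$ be the flow map of $\bar u$ from a time $t$ to a later time $t'$. By
\eqref{h1},
\[
\|\Psi-\mathrm{id}\|_{W^{1,\infty}}\le C\ve(1+t)^{-\nu/2}\le\tfrac12,\qquad
|\mathbf Y(t',\Psi(x))|\ls|\mathbf Y(t,x)|,
\]
and
\begin{equation}\label{Ypath}
|Y(t',\Psi(x))-Y(t,x)|\ls(1+t)^{-\nu/2}|Y(t,x)|.
\end{equation}
Thus the solution operator of \eqref{drift} is bounded on $L^2$ and on $H^4$, uniformly in time.
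By interpolation it is uniformly bounded on $H^s$.

The maps $\mathrm{id}+r(\Psi-\mathrm{id})$, $0\le r\le1$, are diffeomorphisms with Jacobian at
least $\frac18$. Integrating in $r$ gives
$\|Y(t')\circ\Psi-Y(t')\|_2\ls\|\Psi-\mathrm{id}\|_\infty\|\nabla Y(t')\|_2$. With \eqref{Ypath} this
yields $\|Y(t')-Y(t)\|_2\ls\mu(1+t)^{-\nu/2}$. So $Y(t)$ has a limit $Y^+$ in $L^2$, which inherits
the $H^s$ bound. Interpolation between $L^2$ and $H^2$ gives \eqref{Y}.

The left side of the first equation in \eqref{drift} equals
$\p_t\tilde u+(\curl\tilde u)\times\bar u+\nabla(\bar u\cdot\tilde u)$. The curl of its right side
is $-b_S(\bar\sigma,0)\nabla\tilde S\times\nabla\bar\sigma$. Taking the curl of this equation and
the gradient of the second one, we obtain the equation for $\tilde Z$.
\end{proof}

\section{Proofs of the main results}\label{sec5}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $T$ be smaller than the right side of \eqref{main}. Take $K=1$, and assume \eqref{boot} with
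$T_1\le T$. By \eqref{energy}, $\|V\|_{H^s}\le C\mu^{1-\alpha/2}<\mu^{1/2}$ if $\mu_0$ is small. By
\eqref{split}, \eqref{Z} and the second estimate in \eqref{ell},
\[
\|\nabla V\|_\infty\ls\Phi+\|\nabla w\|_\infty+\|\nabla S\|_\infty
\ls\Phi+\eta\log\Big(e+\frac\mu\eta\Big).
\]
The last term is absent if $\eta=0$, since then $Z=0$. Integrating in time and using \eqref{ac},
we get $k(T_1)\le C(\mu^{2\alpha}+\kappa)$. This is less than $1$ if $\mu_0$ and $\kappa$ are small.
By (C), $T^*>T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
Constants may depend on $N$ in this proof. We first check that $P_1$ is bounded for the norm
which defines $\ve$. That norm is equivalent to
$\sum_{|I'|\le|I|\le N}\|x^{I'}\p^If\|_2$, and hence to
$\sum_{|I'|\le|I|\le N}\|\xi^I\p_\xi^{I'}\hat f\|_2$. The symbol $m(\xi)$ of $P_1$ is homogeneous of
degree $0$. For $|I'|\le|I|$, the weak derivative $\p^{I'}(\xi^Im)$ is therefore
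$O(|\xi|^{|I|-|I'|})$. The Leibniz rule gives the bound for Schwartz functions, and these are
dense.

By (S1), the data $(\rho^0,P_1u^0)$ generate a sound wave of size $C\ve$, with
$\bar T=e^{\kappa/\ve}-1$ or $\bar T=\infty$ according to the gas. For this sound wave
$V(0)=(0,P_2u^0,0)$. We apply Theorem~\ref{thm1} with $s=4$ and $\beta=\frac74$, which is allowed
since $\mu=\|P_2u^0\|_{H^4}\ls\ve$.

Hardy's inequality in the Fourier variable gives $\|P_2u^0\|_2\ls\||x|\curl u^0\|_2$. Thus
$\eta\ls\mu\ls\delta$. It follows that $\delta_*\ls\delta$ and $\eta\log(e+\mu/\eta)\ls\delta_*$.
By interpolation between $H^1$ and $H^8$,
\[
\mu^{7/4}\le\|P_2u^0\|_{H^1}\|P_2u^0\|_{H^8}^{3/4}\ls\delta_*.
\]
So \eqref{main} gives $T^*\ge\min\{\bar T,\kappa/\delta_*\}$, with a smaller $\kappa$. The $H^N$
regularity persists by the local theory.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Take $\beta=\frac16(2s+1)$, so that $1<\beta<\frac23(s-1)$, and let
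$\theta=\min\{2\alpha,\nu/8\}$. We identify $W$ with $(0,v,\vartheta)$ and choose
\[
K=1+\int_0^T\big(\mu+\|W\|_{H^s}+\|\nabla W\|_\infty\big)\,dt\le1+Cc\log\frac1\ell.
\]
We may assume $c\le1$. Since $\mu\le\ell<1$, \eqref{Wcond} gives
$T\le\mu^{-1}|\log\mu|\le\mu^{-\beta}$ for small $\mu_0$. Assume \eqref{boot} with $T_1\le T$, and
put
\[
\zeta=(\curl v,\nabla\vartheta),\qquad D=Z-\zeta.
\]

\emph{Step 1. Bounds for $W$.} In both cases $\|W(0)\|_{H^s}\ls\mu$. The usual energy estimate for
\eqref{inc}, based on \eqref{p3}, and the equations themselves give
\begin{equation}\label{W}
\|W(t)\|_{H^s}\le e^{CK}\mu,\qquad\|\p_tW\|_{H^{s-1}}\ls\|W\|_{H^s}^2.
\end{equation}
For $j=1,2$ let $g_{j,\la}(x)=\sup_{t\le T}|\nabla^j\Delta_\la W(t,x)|$. Integrating
$\p_t|\nabla^j\Delta_\la W|^2$ in $t$ and then in $x$, we find
\[
\|g_{j,\la}\|_2^2\le\|\nabla^j\Delta_\la W(0)\|_2^2
+2\int_0^T\|\nabla^j\Delta_\la W\|_2\|\nabla^j\Delta_\la\p_tW\|_2\,dt
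\le e^{CK}\mu^2\la^{2j}\w{\la}^{1-2s}.
\]
Since $s>\frac52$, the norms $\|g_{j,\la}\|_2$ are summable over $\la$. Hence there is a function
$g$, independent of time, such that
\begin{equation}\label{max}
|\zeta(t,x)|+|\nabla\zeta(t,x)|\le g(x)\quad\text{a.e.},\qquad\|g\|_2\le e^{CK}\mu.
\end{equation}

\emph{Step 2. The difference at time $t_0$.} We claim that if $t_0\le T_1$, then
\begin{equation}\label{D0}
\|D(t_0)\|_2\le e^{CK}\mu\ell^\theta.
\end{equation}
In case (a), $D(0)=0$. In case (b), $Z-\tilde Z$ vanishes at $t=0$ and satisfies
\[
(\p_t+u\cdot\nabla)(Z-\tilde Z)=M[U](Z-\tilde Z)+(M[U]-M[\bar U])\tilde Z
-(u-\bar u)\cdot\nabla\tilde Z.
\]
By \eqref{Mdiff} and \eqref{Y}, the last two terms are $O(\mu(\Phi+\cN))$ in $L^2$. Thus
\eqref{L2}, \eqref{ac} and \eqref{Z} give
$\|(Z-\tilde Z)(t_0)\|_2\le e^{CK}\mu(\mu^{2\alpha}+\mu^{1/2})$. By \eqref{Y} and \eqref{W},
\[
\|\tilde Z(t_0)-\zeta(0)\|_2\ls\mu^{1+\nu/8},\qquad\|\zeta(0)-\zeta(t_0)\|_2\le e^{CK}\mu^{3/2}.
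\]
Adding these three bounds proves \eqref{D0}.

\emph{Step 3. The difference on $[t_0,T_1]$.} By \eqref{inc},
$(\p_t+v\cdot\nabla)\zeta=M[W]\zeta$, where $M[W]$ has no $b_S$ term. Therefore
\[
(\p_t+u\cdot\nabla)D=M[U]D+f,\qquad f=(M[U]-M[W])\zeta-(u-v)\cdot\nabla\zeta.
\]
We have $|M[U]-M[W]|\ls|\nabla(u-v)|+|\nabla\sigma|$ and $u-v=\bar u+P_1(u-\bar u)+(w-v)$. Hence
\[
|f|\ls(\ve h+\Phi)(|\zeta|+|\nabla\zeta|)+|\nabla(w-v)||\zeta|+|w-v||\nabla\zeta|.
\]
The field $w-v$ is divergence free and its curl is a component of $D$, so
$\|w-v\|_6\ls\|\nabla(w-v)\|_2\ls\|D\|_2$. Also
$\|\zeta\|_\infty+\|\nabla\zeta\|_3+\|\zeta\|_{H^1}\ls\|W\|_{H^s}$. With \eqref{max} we obtain
\[
\|f\|_2\ls\ve\|hg\|_2+\|W\|_{H^s}\big(\Phi+\|D\|_2\big).
\]
Insert this in \eqref{L2}, and apply Gronwall's inequality to $e^{-C_1k}\|D\|_2$. By \eqref{h2},
\eqref{ac}, \eqref{W} and \eqref{D0},
\[
\|D(t)\|_2\le e^{CK}\mu\big(\ell^\theta+\ve(1+t_0)^{-\nu/4}+\mu^{2\alpha}\big)
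\le e^{CK}\mu\ell^\theta.
\]
Here we used that $\ve(1+t_0)^{-\nu/4}$ is at most $\ell$ in case (a) and at most $\ell^{\nu/8}$ in
case (b). By \eqref{Z} and \eqref{W}, $\|D\|_2+\|D\|_{C^\alpha}\le e^{CK}\mu$. The interpolation
inequalities of Lemma~\ref{lem:ell} now give
\begin{equation}\label{Dinf}
\|D\|_2+\|D\|_\infty+\|\nabla(w-v)\|_\infty\le e^{CK}\mu\ell^{\alpha\theta/2}
\qquad\text{on }[t_0,T_1].
\end{equation}

\emph{Step 4. Closing the bootstrap.} For $t\le\min\{t_0,T_1\}$ we bound $\|\nabla V\|_\infty$ by
\eqref{Mdiff} and \eqref{Z}. For $t_0\le t\le T_1$ we write $V=W+\Pi V+(0,w-v,S-\vartheta)$ and use
\eqref{Dinf}. With \eqref{ac} and $\mu T\le K$, this gives
\begin{equation}\label{kfinal}
k(T_1)\le\int_0^T\|\nabla W\|_\infty\,dt
+e^{CK}\big(\mu^{2\alpha}+\mu t_0+\mu T\ell^{\alpha\theta/2}\big)
\le K-1+e^{CK}\ell^{\alpha\theta/2}.
\end{equation}
Fix $c\le\alpha\theta/8$ so small that the factors $e^{CK}$ in \eqref{energy}, \eqref{Dinf} and
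\eqref{kfinal} are at most $C_3\ell^{-\alpha\theta/4}$. Then decrease $\ve_0$ and $\mu_0$ so that
$C_3\ell^{\alpha\theta/8}\le\frac12$. We obtain $k(T_1)\le K-\frac12$ and
$\|V\|_{H^s}\le\mu^{1-\alpha}<\mu^{1/2}$. By (C), $T^*>T$ and \eqref{boot} holds with $T_1=T$.
Finally, \eqref{Dinf} yields \eqref{approx}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
Let $W^1=(v^1,\vartheta^1)$ solve \eqref{inc} with data $(P_2u^1,S^1)$. The equation for
$\vartheta^1$ is linear, so $W^1\in C([0,T_E);H^s)$. In case (a) of Theorem~\ref{thm2} we have
$W(t)=\mu W^1(\mu t)$. For $T\le\tau/\mu$, the left side of \eqref{Wcond} is at most
\begin{equation}\label{slow}
\int_0^\tau\big(1+\|W^1(\tau_1)\|_{H^s}\big)\,d\tau_1.
\end{equation}
This does not depend on $\ve$ or $\mu$, so \eqref{Wcond} holds when $\ve+\mu$ is small. Together
with \eqref{approx}, this proves (i).

If $T_E<\infty$, then $\|\curl v^1(\tau)\|_\infty$ is unbounded on $[0,T_E)$ by the
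Beale--Kato--Majda criterion \cite{BKM,KP}. For each $\tau<T_E$, \eqref{approx} shows that
$\mu^{-1}\|\curl u(\tau/\mu)\|_\infty$ tends to $\|\curl v^1(\tau)\|_\infty$. This proves (ii).

In the situation of (iii), \eqref{slow} is bounded by a constant times $\tau$. We may therefore
take $\tau=c'\log(1/\ell)$. For (iv), note that $(u^+,S^+)$ depends linearly on $\mu V^1$, and
repeat the proofs of (i) and (ii) with case (b) of Theorem~\ref{thm2}. On $[0,t_0]$ the bound for
the vorticity follows from \eqref{Z}, since $K$ is now bounded independently of $\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Choose $\varphi\in C_0^\infty((-1,1))$ with $\frac{\gamma+1}2\min\varphi''=-1$, and let the minimum
be attained at $y_0$. Let $T$ be large, and solve
\[
\p_tf+\Big(1+\frac{\gamma+1}2f\Big)\p_1f=0,\qquad f(0,x_1)=T^{-1}\varphi'(x_1).
\]
The formulas $u=fe_1$, $\rho^{(\gamma-1)/2}=1+\frac{\gamma-1}2f$, $S=0$ define a plane simple wave,
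which is a smooth solution of the Euler equations for $t<T$. Along the characteristic from
$y_0e_1$ we have $\p_1f=\varphi''(y_0)/(T-t)$, which is unbounded. At time $T$ this characteristic
reaches a point $x_*$ of the $x_1$ axis. There is a constant $C_4$, independent of $T$, such that
$|x_*-Te_1|\le C_4$ and all characteristic speeds of the plane wave are at most $1+C_4/T$.

Consider the cone
\[
\mathcal C=\big\{(t,x):0\le t<T,\ |x-x_*|\le1+(1+C_4/T)(T-t)\big\}.
\]
It contains the characteristic above. Write $x=(x_1,x')$. A point of the base of $\mathcal C$ with
$|x_1|\le1$ satisfies
\[
|x'|^2\le(T+C_4+1)^2-(T-C_4-1)^2=4(C_4+1)T=:R^2.
\]
Let $\chi\in C_0^\infty(\R^2)$ be equal to $1$ near the closed unit disc, and take the data
\[
u^0=T^{-1}\nabla\big(\varphi(x_1)\chi(x'/R)\big),\qquad
(1+\rho^0)^{\frac{\gamma-1}2}=1+\frac{\gamma-1}{2T}\varphi'(x_1)\chi(x'/R),\qquad S^0=0.
\]
They are irrotational, and $0<\mu\ls R/T\ls T^{-1/2}$. They agree with the plane wave on the base
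of $\mathcal C$. If $T^*>T$, local uniqueness for symmetric hyperbolic systems shows that the
solution equals the plane wave in $\mathcal C$. Then $\nabla u$ is unbounded on $[0,T)\times\R^3$,
a contradiction. Hence $T^*\le T\ls\mu^{-2}$.
\end{proof}

\end{document}
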